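# Phase diagram and tricritical exponents of the Potts model on quenched scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase diagram of the $q$-state Potts model on a scale-free network has been obtained in the mean-field approximation, which is widely expected to give exact critical singularities. We study the quenched network, with degree exponent $\lambda$, without approximation. For all $\lambda$ up to and including the marginal value $\lambda_c(q)$, we prove that the cavity equation has at most one nonzero solution at every temperature and every nonnegative field. This determines the free energy and excludes first-order transitions from the whole temperature–field quadrant. We then derive the equation of state, which contains a term of order $M^{2\lambda-5}$ that mean-field theory misses. On the tricritical line $\lambda=\lambda_c(q)$ this term dominates for all $q\ge5$ and gives $\beta=1/[2(\lambda-3)]$ and $\delta=2\lambda-5$, instead of the mean-field values $\beta=1$ and $\delta=2$.

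**Key words:** Potts model, random-cluster model, complex networks, tricritical point, critical exponents

## 1. Introduction

Highly connected nodes can change both the exponents and the order of a phase transition. The ferromagnetic Potts model,

$$-H=J\sum_{\langle ij\rangle}\delta_{n_i,n_j}+h\sum_i\delta_{n_i,0},\qquad n_i=0,\dots,q-1,\tag{1.1}$$

shows both effects. Here $J>0$, $h\ge0$, and the first sum runs over the links of a network of $N$ nodes whose degree distribution decays as $k^{-\lambda}$.

Iglói and Turban [1] replaced the adjacency matrix by its average. For $q>2$ they found a marginal exponent $\lambda_c(q)\in(3,4)$ below which the transition becomes continuous. Krasnytska, Berche and Holovatch [2] computed the corresponding free energy, the critical exponents, and the logarithmic corrections at $\lambda=4$. Giardinà et al. [3] put this phase diagram on a rigorous footing for the annealed network with Pareto weights; see also [4]. The mean-field exponents agree with the Landau theory for networks [5] and were conjectured in [1] to be exact. An effective-medium treatment [6], on the other hand, predicts a first-order transition for all $q\ge3$ and $\lambda>3$.

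On quenched networks, exact results are available for percolation [7] and for the Ising model [8, 9]. For $q\le2$ the tree recursion is concave, and its critical behaviour on Galton–Watson trees is analysed in [10]. Concavity fails for $q>2$. The free energy is then known on regular graphs [11, 12]. For general degrees it is known in the uniqueness regime [13], which is not explicit, and at strong field or low temperature [14].

This paper gives two results for the quenched network.

1. For every real $q\ge1$ and every $2<\lambda\le\lambda_c(q)$, the uniqueness regime covers all temperatures and all positive fields (Theorem 1). The bound on $\lambda$ is optimal. No lower bound on the degrees is needed.
2. The mean-field exponents are not always exact. They fail on the tricritical line whenever $\lambda_c(q)<7/2$, in particular for all $q\ge5$ (Theorem 2).

Section 2 relates the free energy to the cavity equation and proves the inequality behind uniqueness. Section 3 derives the phase diagram, the equation of state and the exponents. Section 4 compares them with mean-field theory, and section 5 concludes.

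## 2. Free energy of the Potts model on a quenched scale-free network

### 2.1. General relations

The network is the configuration model with independent degrees of law $P(k)$ and finite mean $\langle k\rangle$. The main case is

$$P(k)=c_\lambda k^{-\lambda},\qquad k=k_\star,k_\star+1,\dots,\qquad k_\star\ge1,\quad\lambda>2.\tag{2.1}$$

Let $K$ be the excess degree, with law $p_j=(j+1)P(j+1)/\langle k\rangle$ and mean $\nu\le\infty$. Put

$$v=e^{J/T}-1,\qquad B=h/T,\qquad\theta=\frac{v}{v+q},\qquad G_r(z)=\frac{e^z-1}{e^z+r-1},\qquad G=G_q .$$

For real $q\ge1$ the model is defined by its random-cluster representation,

$$Z_N=\sum_\omega v^{|\omega|}\prod_{\mathcal C}\big(e^{B|\mathcal C|}+q-1\big),$$

where $\omega$ is a set of open links and $\mathcal C$ runs over its clusters. Equivalently, each node is joined to a ghost node by a link of weight $e^B-1$. The magnetization $M_N$ is the mean fraction of nodes connected to the ghost, and

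$$N^{-1}\partial_B\ln Z_N=[1+(q-1)M_N]/q .$$

On a finite tree the root is connected to the ghost with probability $G(X)$, where $X=B+\sum_if(X_i)$. The sum runs over the subtrees of the root, and $f$ is defined by $G(f(z))=\theta G(z)$. For integer $q$ this is the usual recursion for the ratio of spin probabilities. It extends to real $q$ because all the quantities involved are rational in $q$.

The *cavity equation* is the following equation for the law of $Y\in[0,J/T]$:

$$Y\overset{d}{=}\mathcal TY:=f(B+S_K),\qquad S_j=Y_1+\dots+Y_j ,\tag{2.2}$$

where the $Y_i$ are independent copies of $Y$, independent of $K$. We write $m=G(B+S_K)$, and $m'$ for an independent copy of $m$. Since $f$ is increasing, iteration from $0$ and from $J/T$ converges to the stochastically smallest and largest solutions, $Y^-$ and $Y^+$.

We use two standard facts.

- The configuration model converges locally in probability to the tree with root degree $k\sim P$ and subsequent offspring $K$ [15, Ch. 4].
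- For $q\ge1$, probabilities of increasing events lie between their values under free and wired boundary conditions [16, Chs. 3–4].

Apply the second fact to a ball of radius $n$ around a node, with the boundary either left free or wired to the ghost. Letting $N\to\infty$ and then $n\to\infty$ gives, in probability,

$$M[Y^-]-o(1)\le M_N\le M[Y^+]+o(1),\qquad M[Y]:=\mathbb E\,G(B+S_k).\tag{2.3}$$

The fraction of open links is bounded in the same way by the values at $Y^\pm$ of

$$\theta\,\mathbb E\,\frac{1+(q-1)mm'}{1+(q-1)\theta mm'} .\tag{2.4}$$

This is the route used in [8, 13]. The problem is to show that $Y^-=Y^+$.

We shall need three identities, each checked by substitution. For $1\le r\le q$ and $x,z\ge0$,

$$G_r(x+z)=G_r(x)+[1-G_r(x)]\,G_{r_x}(z),\qquad r_x=1+(r-1)e^{-x}\in[1,r],\tag{2.5}$$

$$G_r(f(z))=\frac{v}{v+r}\,G_{\tilde r}(z),\qquad \tilde r=\frac{r(v+q)}{v+r}\in[r,q],\tag{2.6}$$

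$$G_r(x+z)=g+\frac{(1-g)\,[1+(r-1)g]\,\xi}{1+(r-1)g\,\xi},\qquad g=G_r(x),\quad \xi=G_r(z).\tag{2.7}$$

### 2.2. The marginal exponent

For $1<a<2$ define

$$\Xi(r,a)=\int_0^\infty z^{-a-1}\,[z-rG_r(z)]\,dz=-\frac{r}{a(a-1)}\int_0^\infty z^{1-a}G_r''(z)\,dz .\tag{2.8}$$

Up to a positive factor, $\Xi(q,\lambda-2)$ is the coefficient $c(q,\lambda)$ of [2]. Since $\partial_r(rG_r)=G_r^2$, we have $\partial_r\Xi<0$. For $r\le2$ the function $G_r$ is strictly concave, so $\Xi>0$.

For $q>2$, $G''$ changes sign once, from plus to minus, at $\ell=\ln(q-1)$. Hence $-\int_0^\infty(z/\ell)^{1-a}G''dz$ is strictly decreasing in $a$. It equals $1/q$ at $a=1$ and tends to $-\infty$ as $a\to2$. So $\Xi(q,\lambda-2)$ has a unique zero $\lambda_c(q)\in(3,4)$, and is positive below it and negative above it. The function $\lambda_c(q)$ is strictly decreasing. For $q\le2$ we set $\lambda_c=\infty$.

We next show that

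$$\lambda_c(q)<7/2\qquad\text{for all } q\ge5.\tag{2.9}$$

Insert the partial-fraction expansion

$$G''(z)=\frac{2q}{q-1}\sum_{n\in\mathbb Z}(z-z_n)^{-3},\qquad z_n=\ell+(2n+1)\pi i,$$

into (2.8). This shows that $\Xi(q,a)$ is a positive multiple of $-\sum_n(-z_n)^{-1-a}$. At $a=3/2$ it therefore has the sign of

$$\sum_{n\ge0}|z_n|^{-5/2}\cos\Big(\frac\pi4+\frac52\arctan\frac{\ell}{(2n+1)\pi}\Big).$$

For $q=5$ the term $n=0$ is below $-0.011$. The other terms add up to at most $2^{-1/2}\pi^{-5/2}\sum_{n\ge1}(2n+1)^{-5/2}<0.005$. The sum is negative, which proves (2.9).

### 2.3. A substitute for concavity

We assume that $P(k)>0$ for some $k\ge3$ and, if $q>2$, that

$$P(k+1)\ \ge\ \Big(1-\frac{\lambda_c(q)}{k+1}\Big)P(k)\qquad\text{for all }k\ge3.\tag{2.10}$$

By Bernoulli's inequality, the power law (2.1) satisfies (2.10) for every $k_\star$ when $\lambda\le\lambda_c(q)$.

In this subsection $Y\ge0$ is any bounded random variable that is not almost surely zero, and $b_j=\mathbb E\,G_r(S_j)$. The first lemma says that the effective field per neighbour decreases with the number of neighbours.

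**Lemma 1.** *Let $r>1$ and define $u_j$ by $G_r(u_j)=b_j$. Then $u_j/j$ is nonincreasing in $j\ge1$.*

*Proof.* Let $\sigma(z)=1/(1+e^{-z})$. For real $x$ define $u_j(x)\ge0$ by

$$\sigma(x+u_j(x))=\mathbb E\,\sigma(x+S_j).$$

Since $G_r(z)$ is an affine function of $\sigma(z-\ln(r-1))$, we have $u_j=u_j(-\ln(r-1))$.

For a constant $y\ge0$, $\sigma(z+y)$ is an increasing concave function of $\sigma(z)$. By Jensen's inequality,

$$\mathbb E\,\sigma(Z)\le\sigma(z)\quad\Longrightarrow\quad\mathbb E\,\sigma(Z+y)\le\sigma(z+y).\tag{2.11}$$

In particular $u_j(x)$ is nonincreasing in $x$.

We prove by induction that $u_{j-1}(x)\ge\frac{j-1}{j}u_j(x)$ for all $x$. This is trivial for $j=1$. Assume it for $j$, and set $Z=x+Y+\frac{j-1}{j}u_j(x+Y)$. Then

$$\mathbb E\,\sigma(Z)\le\mathbb E\,\sigma\big(x+Y+u_{j-1}(x+Y)\big)=\sigma(x+u_j(x)).$$

Using $u_j(x+Y)\le u_j(x)$ and then (2.11), we obtain

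$$\sigma(x+u_{j+1}(x))=\mathbb E\,\sigma\big(x+Y+u_j(x+Y)\big)\le\mathbb E\,\sigma\Big(Z+\frac{u_j(x)}{j}\Big)\le\sigma\Big(x+\frac{j+1}{j}u_j(x)\Big).$$

This is the claim for $j+1$. ∎

Let $Y^{(s)}$ be the diluted variable that equals $Y$ with probability $s$ and $0$ otherwise.

**Lemma 2.** *For every $r\in[1,q]$, the function $F_r(s)=\mathbb E\,G_r\big(\sum_{i\le K}Y_i^{(s)}\big)$ has $F_r(s)/s$ strictly decreasing on $(0,1]$.*

*Proof.* Compute $b_j$ with $Y^{(s)}$ in place of $Y$. Termwise differentiation gives $sF_r'=\sum_jp_j\,j(b_j-b_{j-1})$. It is justified by the bound $0\le b_j-b_{j-1}\le r(\mathbb Ee^{-Y^{(s)}})^{j-1}$. So we must show, for an arbitrary $Y$, that

$$\sum_{j\ge2}p_jd_j>0,\qquad d_j=jb_{j-1}-(j-1)b_j .\tag{2.12}$$

The $d_j$ are bounded and tend to $1$. If $r\le2$, strict concavity of $G_r$ makes $b_j-b_{j-1}$ strictly decreasing, so every $d_j$ is positive. Now let $2<r\le q$ and $a=\lambda_c(q)-2$.

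*Step 1: reduction to one degree law.* Put $\pi_j=\Gamma(j-a)/j!$ for $j\ge2$, so that $(j+1)\pi_{j+1}=(j-a)\pi_j$. Condition (2.10) says exactly that $p_j/\pi_j$ is nondecreasing. Thus $(p_j)_{j\ge2}$ is a nonzero, nonnegative combination of the sequences $\pi_j\mathbf 1_{j\ge n}$. It suffices to prove that, for all $n\ge2$,

$$D_n:=\sum_{j\ge n}\pi_jd_j=n\pi_nb_{n-1}-(a-1)\sum_{j\ge n}\pi_jb_j>0 .\tag{2.13}$$

*Step 2: reduction to a constant field.* Let $\eta=u_{n-1}/(n-1)$. By Lemma 1, $b_j\le G_r(j\eta)$ for $j\ge n-1$, with equality at $j=n-1$. Replacing $Y$ by the constant $\eta$ can therefore only decrease $D_n$. From now on $b_j=G_r(j\eta)$.

*Step 3: reduction to $n=2$.* The function $G_r$ is first convex and then concave, so $G_r(z)/z$ first increases and then decreases. The sign of $d_j$ is that of $b_{j-1}/(j-1)-b_j/j$. It thus changes at most once, from minus to plus. Consequently $D_2>0$ implies $D_n>0$ for every $n$.

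*Step 4: the case $n=2$.* Let $\Pi_w$ be a Poisson variable of mean $w$, and put $\psi(w)=\mathbb E\,G_r(\eta\Pi_w)$ and $\xi=G_r(\eta)$. Termwise integration gives

$$D_2=(a-1)\int_0^\infty w^{-a-1}\,[w\xi-\psi(w)]\,dw .$$

Write $g=G_r(\eta\Pi_w)$. By (2.7) and Jensen's inequality, for $w>0$,

$$\psi'(w)=\mathbb E\big[G_r(\eta\Pi_w+\eta)-g\big]<\xi\,\mathbb E\,(1-g)[1+(r-1)g]\le\xi(1-\psi)[1+(r-1)\psi].$$

Since $rG_r'=(1-G_r)[1+(r-1)G_r]$, this means $\frac{d}{dw}G_r^{-1}(\psi)<r\xi$. Hence $\psi(w)<G_r(r\xi w)$, and

$$D_2>(a-1)\,\frac{(r\xi)^a}{r}\,\Xi(r,a)\ge0,$$

because $\Xi(r,a)\ge\Xi(q,a)=0$. ∎

## 3. Thermodynamic functions

### 3.1. The phase diagram

**Theorem 1.** *Let $q\ge1$, and let $P$ satisfy the assumptions of section 2.3. This includes (2.1) for all $2<\lambda\le\lambda_c(q)$ and all $k_\star$.*

*(i) Equation (2.2) has exactly one nonzero solution if $h>0$ or $\nu\theta>1$, and none otherwise. The law of $Y^+$ is continuous in $T>0$ and $h\ge0$.*

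*(ii) For $h>0$, $M_N\to M=M[Y^+]$ in probability. The spontaneous magnetization $M(T,0^+)$ is continuous in $T$, and is positive exactly when $\nu\theta>1$.*

*(iii) For all $T>0$ and $h\ge0$, $N^{-1}\ln Z_N$ converges in probability to*

$$\phi=\ln(e^B+q-1)+\frac{\langle k\rangle}{2}\int_0^v\mathbb E\,\frac{1+(q-1)mm'}{1+(q-1)\theta mm'}\;\frac{dv'}{v'+q},\tag{3.1}$$

*where $\theta$ and $Y^+$ in the integrand are taken at $(v',B)$. The function $\phi$ is continuously differentiable, so there is no first-order transition at any $T>0$, $h\ge0$.*

*Proof.* We use Krasnosel'skii's argument for concave operators [17], in an order adapted to the model. Put $\Lambda_Y(r)=\mathbb E\,G_r(Y)$, and write $Y\preceq Y'$ if $\Lambda_Y\le\Lambda_{Y'}$ on $[1,q]$.

Replace the summands of $S_K$ one at a time and use (2.5) and (2.6). This shows that $\mathcal T$ preserves $\preceq$. The same identities give

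$$\Lambda_{\mathcal TY^{(s)}}(r)=\frac{v}{v+r}\Big\{G_{\tilde r}(B)+[1-G_{\tilde r}(B)]\,F_{\tilde r_B}(s)\Big\}.$$

By Lemma 2, for nonzero $Y$,

$$\Lambda_{\mathcal TY^{(s)}}(r)>s\,\Lambda_{\mathcal TY}(r),\qquad 0<s<1,\quad 1\le r\le q.\tag{3.2}$$

*Uniqueness.* Let $Y$ be a nonzero solution and set $s=\min_r\Lambda_Y(r)/\Lambda_{Y^+}(r)\in(0,1]$. Then $(Y^+)^{(s)}\preceq Y$. If $s<1$, applying $\mathcal T$ and (3.2) gives $\Lambda_Y>s\Lambda_{Y^+}$ on all of $[1,q]$, which contradicts the definition of $s$. So $s=1$. Since $Y$ is stochastically smaller than $Y^+$ and has the same mean of $G$, the two laws coincide.

*Existence.* For $h>0$ every solution is nonzero. In general, (2.5) gives $1-G(x+z)\le[1-G(x)][1-G(z)]$. Along the iteration that defines $Y^+$, the mean of $m$ therefore satisfies $\bar m_{n+1}\ge1-\mathbb E(1-\theta\bar m_n)^K$, with $\bar m_0=1$. Thus $\mathbb Em$ is at least the survival probability for percolation with parameter $\theta$ on the tree with offspring $K$. This is positive when $\nu\theta>1$.

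If $h=0$ and $\nu\theta\le1$, a nonzero solution would satisfy

$$\mathbb Em=F_q(1)<\lim_{s\to0}F_q(s)/s=\nu\theta\,\mathbb Em,$$

which is impossible.

*Continuity.* The solutions are locally uniformly bounded, and every weak limit of solutions solves the limiting equation. By the percolation bound, a limit of $Y^+$ is nonzero if $\nu\theta>1$. Uniqueness now identifies the limit, which completes (i).

*Finite networks.* For $h>0$ we have $Y^-=Y^+$. So (2.3) gives (ii), and the fraction of open links converges to (2.4). The mean number of open links is $v\,\partial_v\ln Z_N$, and $Z_N=(e^B+q-1)^N$ at $v=0$. Integrating in $v$ gives (3.1). The formula extends to $h=0$ by (i) and the bound $0\le N^{-1}\partial_B\ln Z_N\le1$. Both $\partial_v\phi$ and $\partial_B\phi=[1+(q-1)M]/q$ are continuous by (i). ∎

For $\lambda\le3$ we have $\nu=\infty$, and the network is ordered at every temperature. For $\lambda>3$ and $\nu>1$, order sets in at

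$$T_0=\frac{J}{\ln[1+q/(\nu-1)]}.$$

### 3.2. Equation of state

From now on $P$ is the power law (2.1), with $\lambda>3$ and $\nu>1$. The last condition always holds if $k_\star\ge2$. Write

$$a=\lambda-2,\qquad A=c_\lambda/\langle k\rangle,\qquad c=q-1,\qquad t=\nu-1/\theta .$$

Then $p_j=A(j+1)^{-a-1}$ for $j\ge k_\star-1$. The variable $t$ has a simple zero at $T_0$ and is positive for $T<T_0$.

For a nonzero solution of (2.2), put $\xi=G(Y)\overset{d}{=}\theta m$ and $\mu=\mathbb E\xi$, and define $\eta$ by $G(\eta)=\mu$. We consider any sequence of solutions with $\eta\to0$, $t\to0$ and $q$ convergent. Theorem 1 is not assumed. Note that $\eta\simeq q\mu$, and that $B=O(\eta)$ because $m\ge G(B)$. The letter $C$ denotes constants.

By (2.7), $\mathbb Em=\mathbb E\,G(S_K)+(B/q)(1+o(1))$. Since $\mathbb Em=\mu/\theta$, this becomes

$$B(1+o(1))+qt\mu=\mathcal D+\mathcal V,\tag{3.3}$$

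where

$$\mathcal D=q\sum_jp_j\,[jG(\eta)-G(j\eta)],\qquad\mathcal V=q\sum_jp_j\,[G(j\eta)-\mathbb E\,G(S_j)].$$

The term $\mathcal D$ is what remains if all cavity fields are equal. The term $\mathcal V$ describes their fluctuations.

Identity (2.7) also gives $|\mathbb E\,G(S_j)-j\mu|\le Cj\mu\min(1,j\mu)$. Hence $\mathcal D+\mathcal V=o(\eta)$, so $B=o(\eta)$ and

$$M[Y]\simeq\langle k\rangle\,\eta/q .\tag{3.4}$$

#### 3.2.1. The term $\mathcal D$

Let $W(z)=z-qG(z)=\frac{2-q}{2q}z^2+O(z^3)$, so that $\mathcal D=\sum_jp_j[W(j\eta)-jW(\eta)]$. We have $|W(z)|\le Cz^2$ and $|W'(z)|\le Cz$ for all $z\ge0$. For $3<\lambda<4$,

$$\mathcal D-A\,\Xi(q,a)\,\eta^a=\sum_{j\ge1}\Big\{p_j[W(j\eta)-jW(\eta)]-A\int_{j-1}^jz^{-a-1}W(z\eta)\,dz\Big\}.$$

The $j$-th term is $O(\eta^2j^{-a})$. Dominated convergence gives $\mathcal D=A_1\eta^a+(A_3+o(1))\eta^2$, with

$$A_1=A\,\Xi(q,a),\qquad A_3=\frac{q-2}{2q}\sum_{j\ge1}\Big[A\int_{j-1}^jz^{1-a}dz-j(j-1)p_j\Big].\tag{3.5}$$

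Each bracket is positive, so $A_3>0$ for $q>2$.

For $\lambda\ge4$ and $q\ne2$, split the sum at $j=1/\eta$ if $\lambda=4$, and use dominated convergence if $\lambda>4$. This gives

$$\mathcal D\simeq\frac{2-q}{2q}\times\begin{cases}A\,\eta^2\ln(1/\eta),&\lambda=4,\\ \mathbb E[K(K-1)]\,\eta^2,&\lambda>4.\end{cases}\tag{3.6}$$

#### 3.2.2. The term $\mathcal V$

We replace the $Y_i$ by $\eta$ one at a time, as in Lindeberg's method. Put $R_{ij}=S_{i-1}+(j-i)\eta$. By (2.7), each replacement contributes the Jensen gap of the concave function $\xi\mapsto\xi/(1+cg\xi)$. This gives the exact formula

$$\mathcal V=q\sum_jp_j\sum_{i=1}^j\mathbb E\,\frac{c\,g(1-g)(1+cg)\,(\xi-\mu)^2}{(1+cg\mu)^2(1+cg\xi)},\qquad g=G(R_{ij}),\tag{3.7}$$

with $\xi$ independent of $g$. The same concavity gives $\mathbb Eg\le G(j\eta)$. Therefore

$$0\le\mathcal V\le C\,\mathbb E\xi^2\sum_jp_j\,j\min(1,j\eta).\tag{3.8}$$

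To evaluate (3.7) we need the law of $\xi$. Let $\varphi\in C^2[0,1]$ with $\varphi(0)=\varphi'(0)=0$. The expression $\varphi(G(x+z))-\varphi(G(x))-\varphi(G(z))$ is a $C^2$ function of $(G(x),G(z))\in[0,1]^2$ that vanishes on both axes. Its modulus is thus at most $CG(x)G(z)$. It follows that

$$\mathbb E\varphi(m)-\nu\,\mathbb E\varphi(\theta m)=\sum_jp_j\Delta_j+O(\eta^2),\tag{3.9}$$

where

$$\Delta_j=\mathbb E\varphi(G(S_j))-j\,\mathbb E\varphi(\xi),\qquad|\Delta_j|\le Cj^2\eta^2 .$$

First take $\varphi(m)=m^2$. Then also $\Delta_j\le1$, and $\nu\theta^2\to1/\nu<1$. Hence

$$\mathbb Em^2=O(\eta^a)\quad(\lambda<4),\qquad\mathbb Em^2=O(\eta^2\ln(1/\eta))\quad(\lambda\ge4).\tag{3.10}$$

For $\lambda\ge4$, (3.8) now gives $\mathcal V=O(\eta^3\ln^2\eta)$, which is negligible against (3.6).

Let $3<\lambda<4$. Since $\xi\le\theta$ stays away from $1$, we have $Y=q\xi+O(\xi^2)$. So $\mathbb EY=\eta+O(\eta^a)$ and $\mathbb EY^2=O(\eta^a)$. For fixed $L$, uniformly in $i\le j\le L/\eta$,

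$$\mathbb E(S_j-j\eta)^2+\mathbb E(R_{ij}-j\eta)^2=O(\eta^{a-1})\to0.\tag{3.11}$$

Split the sum in (3.9) into three ranges.

- The terms with $j\eta<\epsilon$ contribute $O(\epsilon^{2-a}\eta^a)$.
- The terms with $j\eta>L$ contribute $O(L^{-a}\eta^a)+O(\eta^{2a-1})$.
- In between, $\Delta_j=\varphi(G(j\eta))+o(1)$ by (3.10) and (3.11).

By (3.10) we may also replace $\theta$ by $1/\nu$ on the left of (3.9), at a cost $o(\eta^a)$. Hence

$$\eta^{-a}\big[\mathbb E\varphi(m)-\nu\,\mathbb E\varphi(m/\nu)\big]\to A\int_0^\infty y^{-a-1}\varphi(G(y))\,dy .$$

Apply this to the functions $\nu^{n-1}\varphi(\nu^{-n}\,\cdot\,)$, $n\ge1$, and add. The sum telescopes, and the remainder after $n$ terms is $O(\nu^{-n})$ by (3.10). We obtain

$$\eta^{-a}\,\mathbb E\varphi(\xi)\to A\sum_{n\ge1}\nu^{n-1}\int_0^\infty y^{-a-1}\varphi\big(\nu^{-n}G(y)\big)\,dy .\tag{3.12}$$

Return to (3.7) and put $j\eta\to z$. Replacing $g$ by $G(z)$, and $\mu$ by $0$, changes each expectation by $o(\eta^a)$, by (3.10) and (3.11). Apply (3.12) with $\varphi(\xi)=\xi^2/[1+cG(z)\xi]$. The sum over $j$ becomes a Riemann sum, which by (3.8) is dominated by the integrable function $Cz^{-a}\min(1,z)$. Thus $\mathcal V=(A_2+o(1))\eta^{2a-1}$, with

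$$A_2=q^2(q-1)A^2\sum_{n\ge1}\nu^{-n-1}\int_0^\infty\!\!\int_0^\infty\frac{G(z)\,G'(z)\,G(y)^2}{1+(q-1)\nu^{-n}G(z)G(y)}\,\frac{dz\,dy}{z^{a}\,y^{a+1}} .\tag{3.13}$$

This constant is finite, and positive for $q>1$.

For $3<\lambda<4$ the equation of state of the quenched network is therefore

$$\boxed{\,B\,(1+o(1))+t\eta\,(1+o(1))=A_1\eta^{\lambda-2}+(A_2+o(1))\,\eta^{2\lambda-5}+(A_3+o(1))\,\eta^2\,}\tag{3.14}$$

No error term multiplies $A_1$, which is evaluated at the current value of $q$. The formula can therefore be used where $A_1$ vanishes.

### 3.3. Regime of the continuous transition, critical exponents

For $\lambda\le\lambda_c(q)$, Theorem 1 guarantees that $\eta\to0$ as $(T,h)\to(T_0,0)$. The right-hand side of (3.3) is then asymptotic to $A_*\eta^\delta$, with $A_*>0$ and $\delta$ listed in table 1. In the second row there is an extra factor $\ln(1/\eta)$. We omit the Ising case $q=2$, $\lambda\ge4$, for which see [9].

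**Table 1.** Exponents and amplitudes on the quenched network. The last three rows describe the tricritical line, $q>2$.

| Region | $A_*$ | $\delta$ | $\beta$ | $\alpha$ |
|---|---|---|---|---|
| $3<\lambda<\min(4,\lambda_c)$ | $A_1$ | $\lambda-2$ | $\frac1{\lambda-3}$ | $\frac{\lambda-5}{\lambda-3}$ |
| $q<2$, $\lambda=4$ | $\frac{2-q}{2q}A$ | $2$ (log) | $1$ (log) | $-1$ (log) |
| $q<2$, $\lambda>4$ | $\frac{2-q}{2q}\mathbb E[K(K-1)]$ | $2$ | $1$ | $-1$ |
| $\lambda=\lambda_c>7/2$ | $A_3$ | $2$ | $1$ | $-1$ |
| $\lambda=\lambda_c=7/2$ | $A_2+A_3$ | $2$ | $1$ | $-1$ |
| $\lambda=\lambda_c<7/2$ | $A_2$ | $2\lambda-5$ | $\frac1{2(\lambda-3)}$ | $\frac{\lambda-4}{\lambda-3}$ |

**Theorem 2.** *Let $P$ be the power law (2.1) with $\nu>1$. In every row of table 1 except the second, as $t\downarrow0$ and $h\downarrow0$ respectively,*

$$M(T,0^+)\simeq\frac{\langle k\rangle}{q}\Big(\frac{t}{A_*}\Big)^{\beta},\qquad M(T_0,h)\simeq\frac{\langle k\rangle}{q}\Big(\frac{h}{T_0A_*}\Big)^{1/\delta},\tag{3.15}$$

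*and for $q>1$ the singular part of the zero-field energy is asymptotic to a nonzero multiple of $t^{1-\alpha}$. In the second row the same statements hold with $t$ replaced by $t/|\ln t|$ and $h$ by $2h/|\ln h|$. In all rows the susceptibility diverges with $\gamma=1$ as $T\downarrow T_0$.*

*In particular, for every $q\ge5$ the tricritical exponents are*

$$\beta=\frac{1}{2(\lambda_c-3)},\qquad\delta=2\lambda_c-5,\qquad\alpha=\frac{\lambda_c-4}{\lambda_c-3}.$$

*Proof.* Set $B=0$ or $t=0$ in (3.3) and use (3.4). This gives (3.15), with $\beta=1/(\delta-1)$, and its logarithmic version.

By (3.1), the zero-field energy per node is

$$U=-\frac{J\langle k\rangle}{2}\,\frac{1+v}{v+q}\Big[1+c(1-\theta)\,\mathbb E\frac{mm'}{1+c\theta mm'}\Big].$$

The expectation equals $(\mathbb Em)^2+O((\mathbb Em^2)^2)$. By (3.10) the error is negligible, so the singular part is proportional to $M^2$ and $\alpha=1-2\beta$.

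For fixed $T>T_0$ and $h\to0$, (3.3) still holds with $\mathcal D+\mathcal V=o(\mu)$. So $\mu\simeq B/(q|t|)$ and

$$\chi=\lim_{h\to0}\frac Mh=\frac1{qT}\Big(1+\frac{\langle k\rangle}{|t|}\Big).$$

The last assertion follows from (2.9). ∎

The first three rows show that the mean-field values found in [2] are exact on the quenched network. These include the logarithmic exponents $\hat\beta=-1$, $\hat\delta=-1/2$ and $\hat\alpha=-2$ at $\lambda=4$.

### 3.4. Beyond the tricritical line

Let $q>2$ and $\lambda>\lambda_c(q)$. By (3.14) or (3.6), the right-hand side of (3.3) is negative for small $\eta$. The left-hand side is positive for $T<T_0$. So for $T$ just below $T_0$ and small $h>0$, all solutions, including $Y^-$, stay bounded away from zero. By (2.3), the spontaneous magnetization does not vanish as $T\uparrow T_0$. The range of $\lambda$ in Theorem 1 therefore cannot be enlarged.

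The size of this residual magnetization also departs from mean-field theory. Fix $\lambda\in(3,4)$ and let $q_c$ satisfy $\lambda_c(q_c)=\lambda$. Such a $q_c$ exists because $\Xi(q,a)$ decreases from a positive value at $q=2$ to $-\infty$. Let $M_0(q)$ be any limit point of either bound in (2.3), as $h\downarrow0$ and then $T\uparrow T_0$.

At $(q_c,T_0,0)$ the only solution is zero, by Theorem 1. By compactness, all solutions at nearby parameters are small, so (3.14) applies. For $q>q_c$ the positivity of the left-hand side keeps $\eta$ away from zero. In the limit we get $|A_1|\eta^{\lambda-2}=(A_*+o(1))\eta^\delta$, with the tricritical values of $A_*$ and $\delta$. Since $\partial_q\Xi<0$, $|A_1|$ vanishes linearly in $q-q_c$. Hence, as $q\downarrow q_c$,

$$M_0(q)\simeq\frac{\langle k\rangle}{q}\Big(\frac{|A_1|}{A_*}\Big)^{1/(\delta-\lambda+2)}\propto\begin{cases}(q-q_c)^{1/(\lambda-3)},&\lambda\le7/2,\\ (q-q_c)^{1/(4-\lambda)},&\lambda\ge7/2.\end{cases}\tag{3.16}$$

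## 4. Notes about the mean-field approximation

The mean-field equation of state of [1, 2] is

$$m=\sum_k\frac{kP(k)}{\langle k\rangle}\,G(B+kJm/T),\tag{4.1}$$

with the sum there replaced by an integral. Its expansion has the form (3.14) with no $A_2$ term. On the line $\lambda=\lambda_c(q)$ it gives $\beta=1$ and $\delta=2$ for every $q>2$, and in (3.16) it gives the exponent $1/(4-\lambda)$ throughout. Table 3 of [2] lists $\beta=1/(\lambda-3)$ up to and including this line, but the coefficient responsible for that value vanishes on it. For $q\ge5$ the quenched exponent differs from both values.

Iglói and Turban [1] noted that subleading terms of $P(k)$ can change the tricritical exponents. The mechanism found here is different, and operates for a pure power law. The singular term $\eta^{\lambda-2}$ comes from hubs of degree of order $1/\eta$. Such a hub has a neighbour with magnetization of order one with probability of order $\eta^{-1}\eta^{\lambda-2}=\eta^{\lambda-3}$. Averaging the adjacency matrix erases these rare events. On the quenched network they contribute $\eta^{\lambda-2}\eta^{\lambda-3}=\eta^{2\lambda-5}$. This term is quadratic in the tail amplitude $A$, as (3.13) shows, and it is subleading unless $A_1=0$.

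Theorem 1 also has no counterpart for (4.1) when the degrees are integers. Let $\Phi(z)=\sum_kkP(k)G(kz)/\langle k\rangle$, and take $z=\ln(q-1)/k_\star$. Then

$$z\Phi'(z)\ge\frac{k_\star P(k_\star)}{4\langle k\rangle}\ln(q-1),$$

which exceeds $1>\Phi(z)$ for large $q$. So $\Phi(z)/z$ is not monotone, and (4.1) has several nonzero solutions in some temperature range, even for $\lambda\le3$. The quenched cavity equation has only one.

## 5. Conclusions and outlook

We have solved the Potts model on the quenched configuration model throughout the region $2<\lambda\le\lambda_c(q)$, for all real $q\ge1$, all temperatures and all nonnegative fields. The free energy is given by (3.1) and is continuously differentiable. The first-order transition predicted in [6] is absent from this region. The key step is Lemma 2, which supplies the property that concavity provides for $q\le2$.

The equation of state (3.14) shows how far mean-field theory can be trusted. Its exponents are exact in the first three rows of table 1. They fail on the tricritical line once $\lambda_c(q)<7/2$, and in the approach to that line from the other side.

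Some questions are not settled here. For $\lambda>\lambda_c(q)$ we have not located the equilibrium transition or computed its latent heat. We obtained $\gamma$ only on the disordered side, and $\alpha$ from the energy rather than from its derivative. It would also be of interest to know whether the same fluctuation term controls other multicritical points on scale-free networks.
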